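\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\UG}{\mathfrak{U}\mathcal{G}}
\newcommand{\LM}{\mathbf{LM}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title{\textbf{\textsc{Untwisting the Long-Moody functors}}}
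\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Souli\'e proved that, under suitable hypotheses, the generalized Long-Moody
functors raise the \textit{very strong} and the \textit{weak} polynomial
degrees by exactly one. We give a short proof of this theorem. These degrees
only depend on the restriction of a functor to the category of increasing
injections, and on that category the Long-Moody construction is an untwisted
tensor product. The argument also removes one of the original hypotheses, a
compatibility with the braiding.
\end{abstract}

\section*{Introduction}

The construction of Long and Moody \cite{Long} turns a representation of the
braid group $\mathbf{B}_{n+1}$ into one of $\mathbf{B}_{n}$. Souli\'e made it
functorial in \cite{S1}, and extended it in \cite{S2} to other families of
groups $\{G_n\}_{n\in\mathbb{N}}$, including mapping class groups. In his
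setting, a family of representations is a functor $F$ from a category $\UG$ to
modules over a ring $R$, where $\UG$ has objects $\ul{n}$ with automorphism
groups $G_n$. The construction has two parameters:
\begin{itemize}
\item a functor $\A$ from $\UG$ to groups, whose values are denoted by $H_n$;
\item a compatible family of group morphisms $\chi_n:H_n\to G_{n+1}$.
\end{itemize}
Letting $H_n$ act on $F(\ul{n+1})$ through $\chi_n$, and writing
$\I_{R[H_n]}$ for the augmentation ideal, the \textit{Long-Moody functor} is
given by the twisted tensor product
\[
\LM(F)(\ul{n})=\I_{R[H_n]}\underset{R[H_n]}{\otimes}F(\ul{n+1}).
\]

In the cases of interest, $H_n$ is a free product $H^{*n}*H_0$ of free groups.
A basis of $H_n$ then identifies this module with a sum of copies of
$F(\ul{n+1})$. The twisting by $\chi$ only shows when a morphism sends a basis
element to a word which is not a basis element. Now the category $\OI$ of
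increasing injections maps to $\UG$, and its morphisms merely renumber the
free factors. This gives our first result.

\begin{thmA}[Proposition \ref{prop:untwist}]
Under Assumption \ref{ass}, if the groups $H_n$ are free, then the functors
$\LM(F)$ and $\ul{n}\mapsto H_1(H_n;R)\otimes_R F(\ul{n+1})$ have isomorphic
restrictions to $\OI$.
\end{thmA}

The polynomial degrees of a functor, which govern twisted homological
stability \cite{RWW}, are defined by kernels and cokernels of maps which all
come from $\OI$. Hence $\chi$ has no influence on them, and the Leibniz rule
for a tensor product yields the main theorem of \cite{S2}.

\begin{thmB}[Theorem \ref{thm:main}]
Under Assumption \ref{ass}, the functor $\LM$ raises the strong and the weak
degrees by at most one. If the groups $H_n$ are free, it raises the very
strong and the weak degrees by exactly one.
\end{thmB}

This contains \cite[Theorem B]{S2} and, together with Corollary
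\ref{cor:aux}, all the assertions of its detailed form
\cite[Theorems 5.20 and 5.23]{S2}. Our hypotheses are weaker, since
\cite[Assumption 5.1]{S2} also requires that
\begin{equation}\label{eq:extra}
\id_1\natural\chi_n(h)
=\sigma\circ\chi_{n+1}\bigl(\A(\iota_1\natural\id_{\ul{n}})(h)\bigr)\circ\sigma^{-1}
\qquad(h\in H_n),
\end{equation}
where $\sigma=b_{1,1}\natural\id_{\ul{n}}$ is the braiding; see Section
\ref{sec:prelim} for the notation.

The earlier proofs that we know of are those of \cite[Section 4]{S1}, for
braid groups, and of \cite[Section 5]{S2}. The latter splits the translate of
$\LM(F)$ as a functor on the whole of $\UG$. For this purpose it constructs
two natural transformations, checks their compatibility with the twisting by
braid computations based on \eqref{eq:extra}, and decomposes the augmentation
ideal of a free product. It also needs a reduction to the translation by a
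single object, and a descent of $\LM$ to a quotient category. None of these
steps occurs below. The Leibniz rule \eqref{eq:leibniz} is the counterpart on
$\OI$ of Souli\'e's key relations \cite[Theorem 5.17]{S2}. We do not reprove
those finer relations, which can fail under our hypotheses; see Example
\ref{ex:signed}.

Several of our ingredients are known. The description of the Long-Moody module
as a direct sum goes back to \cite{Long}, and Takano \cite{Takano} expresses
the braid action on it by Fox derivatives. For trivial $\chi$, the isomorphism
of Theorem A holds on all of $\UG$ by \cite[Proposition 2.16]{S2}. Lemmas
\ref{lem:restrict} and \ref{lem:translate}, which we prove for completeness,
are instances of general principles due to Djament and Vespa \cite{DV} and to
Palmer \cite[Section 2]{Palmer}; see also \cite[Section 3]{S1}. Translations
of $\OI$-modules are studied by Gan and Li \cite{GL}, and degrees of tensor
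products by Patzt \cite[Section 7]{Patzt}, among others. What we have not
found in the literature is Theorem A for arbitrary $\chi$, and its use to
compute degrees.

\paragraph{Outline.}
Section \ref{sec:prelim} sets up the functor $\OI\to\UG$. Section \ref{sec:LM}
defines the Long-Moody functors and proves Theorem A. Section \ref{sec:poly}
reviews polynomial functors, and Section \ref{sec:main} proves Theorem B.
Examples are given in Section \ref{sec:ex}.

\paragraph{General notation.}
Throughout, $R$ is a non-zero commutative ring. A
\textit{$\mathfrak{C}$-module} is a functor from the category $\mathfrak{C}$
to $R$-modules. Unadorned tensor products are pointwise and taken over $R$.

\section{Categorical preliminaries}\label{sec:prelim}

This section presents the two source categories and the functor between them.

\paragraph{The bracket construction.}
\textbf{We fix a strict braided monoidal groupoid $(\G',\natural,0,b)$ without
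zero divisors, whose unit $0$ has no non-trivial automorphism.} Quillen's
category $\UG'$ has the objects of $\G'$. Its morphisms $A\to B$ are the
classes $[Y,g]$ of isomorphisms $g:Y\natural A\to B$, taken up to isomorphism
of $Y$. We only use the following facts \cite[Proposition 1.8]{RWW}. The
product $\natural$ extends to a strict monoidal structure on $\UG'$. Each
object $A$ receives a unique morphism $\iota_A:0\to A$. The braiding
isomorphisms satisfy
\begin{equation}\label{eq:prebraid}
b_{A,B}\circ(\id_A\natural\iota_B)=\iota_B\natural\id_A .
\end{equation}

\textbf{We fix two objects $1\not\cong0$ and $\ul{0}$ of $\G'$.} We put
$n=1^{\natural n}$, $\ul{n}=n\natural\ul{0}$ and
$G_n=\mathrm{Aut}_{\G'}(\ul{n})$, and we let $\UG$ be the full subcategory of
$\UG'$ on the objects $\ul{n}$. The factors of $\ul{n}$ map to it by
\[
e_j^n=\iota_{j-1}\natural\id_1\natural\iota_{\ul{n-j}}:1\to\ul{n}
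\quad(1\leq j\leq n),
\qquad
e_0^n=\iota_n\natural\id_{\ul{0}}:\ul{0}\to\ul{n}.
\]

\paragraph{Increasing injections.}
Let $\OI$ be the category of the sets $[n]=\{1,\ldots,n\}$, $n\geq0$, and of
the strictly increasing maps. Concatenation, also written $\natural$, makes it
strict monoidal with initial unit $[0]$. For $u:[n]\to[n']$ in $\OI$, we put
\[
J(u)=u_1\natural\cdots\natural u_{n'}\natural\id_{\ul{0}}:\ul{n}\to\ul{n'},
\qquad
u_k=\begin{cases}\id_1&\text{if $k$ is in the image of $u$,}\\
\iota_1&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{lem:J}
This defines a functor $J:\OI\to\UG$. With the convention $u(0)=0$, it
satisfies
\begin{gather}
J(\id_{[m]}\natural u)=\id_m\natural J(u),\qquad
J(\iota_{[m]}\natural\id_{[n]})=\iota_m\natural\id_{\ul{n}},\label{eq:Jshift}\\
J(u)\circ e_j^n=e_{u(j)}^{n'}\qquad(0\leq j\leq n).\label{eq:Je}
\end{gather}
\end{lem}

\begin{proof}
To compute $J(u')\circ J(u)$, insert in $J(u)$ a factor $\id_0$ at each place
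missed by $u'$, and compose factor by factor. The result is $J(u'\circ u)$.
The equalities \eqref{eq:Jshift} are clear, as $\iota_1^{\natural m}=\iota_m$.
For $j\geq1$, write $J(u)=f\natural\id_1\natural f'$ with $\id_1$ in position
$u(j)$. Then $J(u)\circ e_j^n
=(f\circ\iota_{j-1})\natural\id_1\natural(f'\circ\iota_{\ul{n-j}})$, which is
$e_{u(j)}^{n'}$ because $0$ is initial. For $j=0$, argue in the same way with
$J(u)=f\natural\id_{\ul{0}}$.
\end{proof}

The \textit{restriction} of a $\UG$-module $F$ is the $\OI$-module
$J^*F=F\circ J$.

\section{The Long-Moody functors}\label{sec:LM}

We first recall the construction of \cite[Theorem A]{S2}, and then compute its
restriction to $\OI$.

\subsection{Definition}

A \textit{coherent Long-Moody system} consists of a functor $\A$ from $\UG$ to
groups, with values $H_n=\A(\ul{n})$, and of group morphisms
$\chi_n:H_n\to G_{n+1}$ such that
\begin{equation}\label{eq:coherent}
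(\id_1\natural f)\circ\chi_n(h)=\chi_{n'}(\A(f)(h))\circ(\id_1\natural f)
\end{equation}
for all $f:\ul{n}\to\ul{n'}$ in $\UG$ and all $h\in H_n$. This spells out
\cite[Definition 2.8]{S2}, which asks that
$(h,f)\mapsto\chi_{n'}(h)\circ(\id_1\natural f)$ be a functor on the
Grothendieck construction of $\A$.

\begin{defn}
For a $\UG$-module $F$, let $h\in H_n$ act on $F(\ul{n+1})$ by $F(\chi_n(h))$.
We define
\[
\LM(F)(\ul{n})=\I_{R[H_n]}\underset{R[H_n]}{\otimes}F(\ul{n+1}),\qquad
\LM(F)(f)(a\otimes v)=\A(f)(a)\otimes F(\id_1\natural f)(v).
\]
\end{defn}

By \eqref{eq:coherent}, the last formula takes the same value on $(ah,v)$ and
on $(a,hv)$, so it is well-defined. It respects composition and is natural in
$F$. Hence $\LM$ is an endofunctor of the category of $\UG$-modules, which is
right exact because tensor products are.

\begin{assumption}\label{ass}
The functor $\A$ extends to $\UG'$, and the group $H=\A(1)$ is non-trivial.
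For each $n$, the morphisms $\A(e_1^n),\ldots,\A(e_n^n),\A(e_0^n)$ induce an
isomorphism $H^{*n}*H_0\cong H_n$.
\end{assumption}

This follows from the conditions imposed on $\A$ in
\cite[Assumption 5.1]{S2}. Indeed, there $H_n=H^{*n}*H_0$, and $\A$ sends
$\iota_A\natural\id_B$ and $\id_B\natural\iota_A$ to the inclusions of free
factors whenever $A$ and $B$ are products of copies of $1$ and $\ul{0}$. Each
$e_j^n$ is a composite of at most two such morphisms. Note also that the
groups $H_n$ are all free if and only if $H$ and $H_0$ are, since subgroups of
free groups are free.

\textbf{For the rest of the paper, we fix a coherent Long-Moody system
satisfying Assumption \ref{ass}.}

\subsection{Untwisting}

We use one classical fact on a group $\Gamma$ generated by a family
$(y_s)_{s\in S}$. If $\Gamma$ is free on this family, then the elements
$y_s-1$ form a basis of $\I_{R[\Gamma]}$ as a right $R[\Gamma]$-module; this
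is \cite[Proposition 6.2.6]{Weibel}, up to extension of scalars and exchange
of left and right. In general they generate this module, since $\Gamma$ is a
quotient of the free group on $S$.

\textbf{We fix generating sets $X$ of $H$ and $X_0$ of $H_0$, taken to be
bases if both groups are free.} Let $r\geq1$ be the cardinality of $X$,
possibly infinite. Let $P$ be the $\OI$-module such that $P([n])$ is the free
$R$-module on
\[
S_n=([n]\times X)\sqcup(\{0\}\times X_0),
\]
and on which $u$ acts by $(j,x)\mapsto(u(j),x)$. For a $\UG$-module $F$, we
define the $\OI$-module
\[
L(F)=P\otimes J^*\bigl(F(1\natural-)\bigr).
\]
It does not involve $\chi$.

\begin{prop}\label{prop:untwist}
There is an epimorphism $\theta:L(F)\to J^*\LM(F)$ of $\OI$-modules. If $H$
and $H_0$ are free, then $\theta$ is an isomorphism and
$P\cong J^*H_1(\A;R)$.
\end{prop}

\begin{proof}
For $(j,x)\in S_n$, put $x_j=\A(e_j^n)(x)\in H_n$, and define
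\[
\theta_n\bigl((j,x)\otimes v\bigr)=(x_j-1)\otimes v .
\]
By \eqref{eq:Je}, the morphism $\A(J(u))$ sends $x_j$ to $x_{u(j)}$. Hence
$\LM(F)(J(u))$ sends $(x_j-1)\otimes v$ to
$(x_{u(j)}-1)\otimes F(\id_1\natural J(u))(v)$, which means that $\theta$ is
natural. By Assumption \ref{ass}, the elements $x_j$ generate $H_n$, so that
$\theta_n$ is surjective. If $H$ and $H_0$ are free, they form a basis of
$H_n$. Then $\theta_n$ is bijective, and their classes form a basis of
$H_1(H_n;R)$.
\end{proof}

\section{Polynomial functors}\label{sec:poly}

This section recalls the three notions of degree, and shows that they can be
read on $\OI$.

Let $M$ be a $\UG$-module and $m\geq1$. The \textit{translation}
$\tau_mM=M(m\natural-)$ receives the natural map
$i_mM=M(\iota_m\natural\id):M\to\tau_mM$. Its kernel is the
\textit{evanescence} $\kappa_mM$ and its cokernel is the \textit{difference}
$\delta_mM$. The same formulas, with $[m]$ in place of $m$, apply to
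$\OI$-modules, and so do the definitions below. For a word
$w=(m_1,\ldots,m_k)$ in the positive integers, of length $k\geq0$, we put
$\delta_w=\delta_{m_k}\cdots\delta_{m_1}$. This functor preserves direct sums
and epimorphisms.

The subfunctors $\kappa_mM$ increase with $m$. We say that $M$ is
\textit{stably null} if it is their union, and \textit{torsion-free} if they
all vanish. Both properties pass to direct sums and to direct summands, and
the first one passes to quotients.

\begin{defn}\label{def:poly}
Let $d\geq-1$. The module $M$ is
\begin{itemize}
\item \textit{strong polynomial of degree $\leq d$} if $\delta_wM=0$ for all
words $w$ of length $d+1$;
\item \textit{very strong polynomial of degree $\leq d$} if moreover
$\delta_wM$ is torsion-free for all words $w$, including the empty one;
\item \textit{weak polynomial of degree $\leq d$} if $\delta_wM$ is stably
null for all words $w$ of length $d+1$.
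\end{itemize}
In each case, $M$ has \textit{degree $d\geq0$} if it has degree $\leq d$ but
not $\leq d-1$.
\end{defn}

In particular, the zero functor does not have degree $0$. Any statement on
exact degrees has to be read in this way, since $\LM(0)=0$.

\begin{lem}\label{lem:restrict}
The restriction $J^*$ commutes with $\tau_m$, $\kappa_m$ and $\delta_m$. A
$\UG$-module $F$ is stably null, torsion-free, or polynomial of a given kind
and degree, if and only if $J^*F$ is.
\end{lem}

\begin{proof}
By \eqref{eq:Jshift}, we have $J^*\tau_mF=\tau_mJ^*F$ and
$J^*(i_mF)=i_m(J^*F)$. The result follows, because kernels and cokernels are
computed objectwise and $J$ is surjective on objects.
\end{proof}

The next lemma is the only one in which the braiding appears.

\begin{lem}\label{lem:translate}
Let $F$ be a $\UG$-module and $l,m\geq1$. Then
$\kappa_m\tau_lF=\tau_l\kappa_mF$ and $\delta_m\tau_lF\cong\tau_l\delta_mF$.
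Moreover, $\tau_lF$ is torsion-free if $F$ is, and it is stably null if and
only if $F$ is.
\end{lem}

\begin{proof}
At $\ul{n}$, the maps $i_m(\tau_lF)$ and $\tau_l(i_mF)$ are respectively
$F(\id_l\natural\iota_m\natural\id_{\ul{n}})$ and
$F(\iota_m\natural\id_l\natural\id_{\ul{n}})$. By \eqref{eq:prebraid}, the
second is the first followed by $F(b_{l,m}\natural\id_{\ul{n}})$, which is an
isomorphism natural in $\ul{n}$. Hence they have equal kernels and isomorphic
cokernels. In particular, $\tau_l$ preserves torsion-free modules and stably
null modules. Conversely, assume that $\tau_lF$ is stably null and let
$v\in F(\ul{n})$. Then $(i_lF)(v)$ lies in $(\kappa_mF)(\ul{l+n})$ for some
$m$, so that $(i_{m+l}F)(v)=0$.
\end{proof}

\begin{rem}
Definition \ref{def:poly} is \cite[Definitions 4.3 and 4.9]{S2} with the
recursion unwound. There are two differences of presentation.

First, \cite{S2} translates by any object $Y$ such that $Y\natural-$ preserves
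the set of objects $\ul{n}$. In that paper the morphisms $\ul{n}\to\ul{n'}$
have the form $[n'-n,g]$. Applied to $[Y,\id]:\ul{0}\to Y\natural\ul{0}$, this
shows that $Y$ is isomorphic to some $m$, and $m=0$ imposes no condition.

Second, \cite{S2} defines the weak degree by the vanishing of
$\delta_w\pi(F)$, where $\pi$ is the projection to the quotient category by
the stably null modules. These modules form a Serre subcategory, being the
kernel of the exact functor $F\mapsto\mathrm{colim}_nF(\ul{n})$. By Lemma
\ref{lem:translate}, $\tau_m$ and $i_m$ pass to the quotient. As $\pi$ is
exact, $\delta_w\pi(F)\cong\pi(\delta_wF)$, which vanishes exactly when
$\delta_wF$ is stably null. Our formulation is that of
\cite[Section 2.1]{Palmer}.
\end{rem}

\section{Effect of the Long-Moody functors on the degrees}\label{sec:main}

By Proposition \ref{prop:untwist} and Lemma \ref{lem:restrict}, it remains to
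study the untwisted product $L(F)=P\otimes J^*\tau_1F$.

\subsection{The Leibniz rule}

We denote by $w\setminus j$ the word $w$ with its $j$-th letter deleted.

\begin{prop}\label{prop:leibniz}
For every $\UG$-module $F$ and every $m\geq1$, we have
\begin{equation}\label{eq:leibniz}
\kappa_mL(F)=L(\kappa_mF),\qquad
\delta_mL(F)\cong L(\delta_mF)\oplus(J^*\tau_{m+1}F)^{\oplus mr}.
\end{equation}
In particular, $L(F)$ is stably null if $F$ is, and torsion-free if $F$ is.
For $w=(m_1,\ldots,m_k)$, we have
\begin{equation}\label{eq:iterated}
\delta_wL(F)\cong L(\delta_wF)\oplus
\bigoplus_{j=1}^{k}\bigl(J^*\tau_{m_j+1}\delta_{w\setminus j}F\bigr)^{\oplus m_jr}.
\end{equation}
\end{prop}

\begin{proof}
The basis $S_{m+n}$ of $(\tau_mP)([n])$ is the disjoint union of the copy of
$S_n$ embedded by $i_mP$ and of $[m]\times X$. The maps $\id_{[m]}\natural u$
fix the second part pointwise. Hence $\tau_mP\cong P\oplus R^{\oplus mr}$,
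where $R$ is the constant functor and $i_mP$ is the inclusion of the first
summand. For $M=J^*\tau_1F$, the map $i_m(P\otimes M)=i_mP\otimes i_mM$ is
therefore
\[
(\id_P\otimes i_mM,\,0):P\otimes M\longrightarrow
(P\otimes\tau_mM)\oplus(\tau_mM)^{\oplus mr}.
\]
Since the values of $P$ are free, its kernel is $P\otimes\kappa_mM$ and its
cokernel is $(P\otimes\delta_mM)\oplus(\tau_mM)^{\oplus mr}$. Lemmas
\ref{lem:restrict} and \ref{lem:translate} give $\tau_mM=J^*\tau_{m+1}F$,
$\kappa_mM=J^*\tau_1\kappa_mF$ and $\delta_mM\cong J^*\tau_1\delta_mF$, whence
\eqref{eq:leibniz}.

Formula \eqref{eq:iterated} follows by induction on $k$. When a further
difference functor is applied, we use \eqref{eq:leibniz} on the first summand,
and we move it past $J^*\tau_{m_j+1}$ in the others by the same two lemmas.
\end{proof}

\subsection{The degree of $\LM(F)$}

\begin{thm}\label{thm:main}
Let $F$ be a $\UG$-module and $d\geq0$.
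\begin{enumerate}
\item If $F$ is strong (respectively weak) polynomial of degree $\leq d$, then
$\LM(F)$ is strong (respectively weak) polynomial of degree $\leq d+1$.
\item If $H$ and $H_0$ are free and $F$ is weak polynomial of degree $d$, then
$\LM(F)$ is weak polynomial of degree $d+1$.
\item If $H$ and $H_0$ are free and $F$ is very strong polynomial of degree
$d$, then $\LM(F)$ is very strong polynomial of degree $d+1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:untwist}, each $\delta_wJ^*\LM(F)$ is a quotient of
$\delta_wL(F)$, and $J^*\LM(F)\cong L(F)$ in the free case. By Lemma
\ref{lem:restrict}, it is thus enough to prove the three conclusions for
$L(F)$.

(1) Let $w$ have length $k=d+2$. Each $\delta_{w\setminus j}F$ is zero
(respectively stably null). So are its translations, by Lemma
\ref{lem:translate}, and so is $\delta_wF$, which is a quotient of
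$\tau_{m_k}\delta_{w\setminus k}F$. Hence all the summands in
\eqref{eq:iterated} are zero (respectively stably null).

(2) Choose a word $w$ of length $d$ such that $\delta_wF$ is not stably null.
By Lemma \ref{lem:translate}, neither is $\tau_2\delta_wF$. As $r\geq1$,
formula \eqref{eq:iterated} shows that $J^*\tau_2\delta_wF$ is a direct
summand of $\delta_1\delta_wL(F)$. Hence $L(F)$ does not have weak degree
$\leq d$, and we conclude by (1).

(3) All the modules $\delta_wF$ are torsion-free, hence so are all the
summands in \eqref{eq:iterated}, by Lemma \ref{lem:translate} and Proposition
\ref{prop:leibniz}. With (1), this shows that $L(F)$ is very strong
polynomial. A torsion-free module is stably null only if it is zero, so the
very strong degree of a module equals its weak degree. Applying this to $F$
and to $L(F)$, we conclude by (2).
\end{proof}

The statements \cite[Theorems 5.20 and 5.23]{S2} also mention an auxiliary
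functor, which we did not need. Let $H$ act on
$(\tau_2F)(\ul{n})=F(\ul{n+2})$ through $\chi_{n+1}\circ\A(e_1^{n+1})$. For
$f:\ul{n}\to\ul{n'}$, we have $(\id_1\natural f)\circ e_1^{n+1}=e_1^{n'+1}$.
Thus \eqref{eq:coherent}, applied to $\id_1\natural f$, shows that $H$ acts by
automorphisms of the functor $\tau_2F$.

\begin{cor}\label{cor:aux}
If $F$ has strong degree $\leq d$, then so does
$\I_{R[H]}\otimes_{R[H]}\tau_2F$. If $H$ and $H_0$ are free and $F$ has weak
degree $d$, then so does $\I_{R[H]}\otimes_{R[H]}\tau_2F$.
\end{cor}

\begin{proof}
The map $(v_x)_{x\in X}\mapsto\sum_x(x-1)\otimes v_x$ is an epimorphism from
$(\tau_2F)^{\oplus r}$ to this functor, and an isomorphism in the free case.
We conclude by Lemma \ref{lem:translate}.
\end{proof}

\section{Examples and applications}\label{sec:ex}

The constant functor $R$ has very strong and weak degree $0$. If $H$ and $H_0$
are free, Theorem \ref{thm:main} therefore shows that $\LM^{\circ d}(R)$ has
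very strong and weak degree $d$, for every $d\geq0$. This applies in
particular to the systems for surface braid groups and mapping class groups of
punctured surfaces considered in \cite[Proposition 6.1]{S2}. We end with a
system which is covered by Theorem \ref{thm:main}, but for which the key
relation of the earlier proof is false.

\begin{example}\label{ex:signed}
Let $\G'$ be the groupoid of the groups $G_n=\{\pm1\}\wr\mathfrak{S}_n$ of
signed permutation matrices, with the block sum and its usual symmetry, and
let $\ul{0}=0$. A morphism $n\to n'$ of $\UG$ is an injection $u:[n]\to[n']$
together with signs $\epsilon_1,\ldots,\epsilon_n$. Let $H_n$ be free on
$x_1,\ldots,x_n$, with such a morphism acting by
$x_j\mapsto x_{u(j)}^{\epsilon_j}$, and put $\chi_n(x_j)=-\id\in G_{n+1}$.
Since $-\id$ has order two and commutes with all morphisms,
\eqref{eq:coherent} holds. Assumption \ref{ass} holds with $H=\mathbb{Z}$ and
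$H_0$ trivial. However, \eqref{eq:extra} fails for $h=x_1$, as its two sides
are $\mathrm{diag}(1,-1,\ldots,-1)$ and $-\id$.

Take $R=\mathbb{Q}$. Let $V(n)=\mathbb{Q}^n$ be the tautological functor, so
that $\delta_1V\cong\mathbb{Q}$, and let $W(n)=\mathbb{Q}^n$ be its variant
which ignores the signs. In any $\LM(F)(n)$, we have
\[
(x_j^{-1}-1)\otimes v=-(x_j-1)\otimes F(-\id)(v).
\]
Hence $\LM(V)\cong W\otimes\tau_1V$ and $\LM(\mathbb{Q})\cong V$. The
non-trivial element of $G_1$ then has trace $2\cdot1-1\cdot0=2$ on
$(\delta_1\LM(V))(1)$, and trace $1-1=0$ on
$(\tau_2V\oplus\LM(\delta_1V))(1)$. So the isomorphism
$\delta_1\circ\LM\cong\tau_2\oplus(\LM\circ\delta_1)$, which
\cite[Theorem 5.17]{S2} derives from \eqref{eq:extra}, does not hold on $\UG$
for this system. By \eqref{eq:leibniz}, it does hold after restriction to
$\OI$.
\end{example}

\end{document}
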